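\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bw}{{\bf w}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Te}{T_{\rm ext}}

\begin{document}

\title{Close packing, pattern selection and lifetime of competing Brownian bugs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time state of the Brownian bug model with neighborhood-dependent reproduction, whose periodic clustering has so far been explained by a linear instability of a density equation. We work with the particles themselves, in the limit of large population, weak diffusion and small net growth, with the edge of the neighborhood slightly smoothed. We prove that the population spends all but an exponentially small fraction of its lifetime in equal clusters that form a densest packing of disks. In a large box this pattern is hexagonal, has about twice as many clusters as linear theory predicts, and has a wavenumber that is linearly stable. We also obtain the exact exponent of the extinction time, and show that no flow can sustain a larger population.
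\end{abstract}
\maketitle

\section{Introduction}

Individuals that move at random, reproduce and compete with their neighbors can arrange themselves in regular patterns. A basic example is the neighborhood-dependent (ND) model of Hern\'andez-Garc\'\i a and L\'opez \cite{HL}, in which Brownian bugs \cite{Young} reproduce more slowly when others lie within a distance $R$. Those authors observed a quasistationary array of clusters and traced it to the density equation
\begin{equation}
\partial_t\phi=D\nabla^2\phi+\mu\phi-\frac{\phi}{N_s}\int_{|\bx-\by|<R}\phi(\by,t)\,d\by .
\label{mf}
\end{equation}
Its homogeneous solution becomes unstable at $\mu\approx185.2\,D/R^2$, with wavenumber $4.779/R$ (see also \cite{Fuentes}).

This explains how a pattern starts. It does not say which pattern the particles finally choose, since many arrays of clusters are possible and fluctuations carry the system from one to another. Later work has studied fluctuations and melting \cite{LH,Ramos}, the weak-diffusion limit of a related master equation \cite{Birch}, and flows \cite{Silvano}. For particle models of this kind there are proofs of the mean-field limit over bounded times \cite{FM} and of survival \cite{MP}. For Eq.~(\ref{mf}) in one dimension, periodic states have been constructed \cite{HR} and described asymptotically at small $D$ \cite{Needham}. The latter work found spacings close to $R$ behind invasion fronts.

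More is known when individuals do not move. Symmetric competition then has a Lyapunov function \cite{MacArthur}. It becomes a Boltzmann potential for finitely many species with Gaussian demographic noise and immigration \cite{Biroli}. On a graph, stable communities are related to cliques and independent sets \cite{MS,Fried,Mooij}. An energy functional has also been used recently to study metastability in a particle model with many inherited traits \cite{Bansaye}. To our knowledge, none of these results identifies the long-time pattern of diffusing bugs.

In this Paper we identify it, in a limit deep inside the patterned phase. Whatever their initial positions, the bugs spend nearly all their time in {\it the largest number of noncompeting clusters that fits in the box}. This fixes the number, population and spacing of the clusters, and the exponent of the extinction time. The spacing is not the one given by the linear instability. The proof makes no closure or Gaussian approximation.

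Section \ref{sec:models} defines the model and the limit. In Sect.~\ref{sec:long} we state the law that governs long times, and in Sect.~\ref{sec:patterns} we deduce the pattern from it. Section \ref{sec:flow} deals with flows, and Sect.~\ref{sec:summary} summarizes the results and their limitations. The long-time law is proved in the Appendix.

\section{Models}
\label{sec:models}

\subsection{ND model}

Bugs live in a fixed periodic box in the plane, with all periods longer than $2R$. Time is continuous, as in the master equation of \cite{HL}. Each bug diffuses with coefficient $D$ and may be carried by a steady smooth flow ${\bf v}$. It dies at rate $\beta_0$. Bug $j$ produces an offspring at its own position at rate
\begin{equation}
\lambda(j)=\max\Big(0,\ \lambda_0-\frac1{N_s}\sum_{i\ne j}K(\bx_j-\bx_i)\Big).
\label{rates}
\end{equation}
We put $\mu=\lambda_0-\beta_0>0$. The model studied in \cite{HL} has $K=K_\infty$, the indicator function of $|\bx|<R$.

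We call a kernel {\it band-limited} if it is an even, nonnegative trigonometric polynomial with $K(0)>0$. Our main examples are the Fej\'er means $K_m$ of the Fourier series of $K_\infty$, which count neighbors with a finite resolution. They satisfy $0\le K_m\le1$ and converge to $K_\infty$ uniformly away from the circle $|\bx|=R$. The resolution can be as fine as desired, but it is held fixed in the limit below. On a lattice no smoothing is needed (see the end of the Appendix).

\subsection{Scaled variables}

An isolated cluster holds about $\Omega=\mu N_s$ bugs. We define
\begin{equation}
\gamma=\frac{\mu}{\beta_0},\qquad
\epsilon=\frac{D}{\mu R^2},\qquad
n=\gamma\Omega=\frac{\mu^2N_s}{\beta_0},
\end{equation}
and consider any sequence of parameters with
\begin{equation}
\gamma\to0,\qquad\epsilon\to0,\qquad n\gamma\epsilon\to\infty .
\label{limit}
\end{equation}
The last condition only asks that $N_s$ be large enough. The P\'eclet number $R\max|{\bf v}|/D$ is kept bounded.

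We measure length in units of $R$ and time in units of $1/\mu$. The state is the measure $u_t=\Omega^{-1}\sum_j\delta_{\bx_j(t)}$, with mass $|u_t|$, and $\langle u,\psi\rangle$ denotes $\int\psi\,du$. The distance $\|u-v\|$ is the supremum of $\langle u-v,\psi\rangle$ over $1$-Lipschitz functions with $|\psi|\le1$. It metrizes weak convergence. Let
\begin{equation}
f_u=1-K*u,\qquad \Phi(u)=|u|-\tfrac12\langle u,K*u\rangle,\qquad \Phi^*=\max_{u\ge0}\Phi(u).
\end{equation}
Up to its sign, $\Phi$ is MacArthur's function \cite{MacArthur}, and $f_u$ is its derivative. Dividing the box into small cells shows that $\langle u,K*u\rangle$ is at least a positive constant times $|u|^2$. The sets $\{\Phi\ge c\}$ are therefore compact.

In these units the diffusion coefficient is $\epsilon$ and the flow is $\epsilon\bw$, with $\bw$ bounded. For bounded mass and small $\gamma$, the birth and death rates at $\bx$ are exactly
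\begin{equation}
b=\gamma^{-1}+f_u(\bx)+K(0)/\Omega,\qquad d=\gamma^{-1}.
\label{bd}
\end{equation}

\section{Long-time behavior of the discrete model}
\label{sec:long}

The population eventually dies out, at a time $\Te$. The following result says when this happens and where the system has been until then.

\medskip\noindent{\bf Theorem 1.} {\it Let $K$ be band-limited. Let the initial positions be arbitrary, with $|u_0|$ in a fixed interval $[m_0,m_1]$, $m_0>0$. For every $\eta>0$ and $c\ge0$, with probability tending to one in the limit (\ref{limit}),}
\begin{equation}
e^{n(\Phi^*-\eta)}\le\Te\le e^{n(\Phi^*+\eta)},
\label{life}
\end{equation}
\begin{equation}
\int_0^{\Te}{\bf 1}\{\Phi(u_t)\le c\}\,dt\le e^{n(c+\eta)} .
\label{occ}
\end{equation}

Dividing (\ref{occ}) by (\ref{life}), we see that {\it a typical realization spends almost its whole life near the global maxima of $\Phi$}. Every lower local maximum takes an exponentially small share of the time.

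A Boltzmann weight $e^{n\Phi}$ would suggest this, but the model has no detailed balance. A death cannot be undone, because a birth needs a parent at the same point. Moreover, diffusion can lower $\Phi$ at a rate of order $\epsilon$, and it acts for an exponentially long time. At $D=0$ there are continuous families of fixed points, made of clusters at arbitrary positions, down which the system might slide.

The proof excludes this as follows. Diffusion gives each cluster a width. A cluster with a width responds to any gradient of $f_u$, and so cannot remain on one. The states in which no cluster feels a gradient fall into finitely many classes, and we compare the numbers of transitions into and out of these classes.

\section{Maxima of the potential and spatial patterns}
\label{sec:patterns}

Let $\cN$ be the largest number of points that fit in the box at mutual distances at least $R$. We assume that $\cN$ points also fit at distances strictly larger than $R$. This excludes only a discrete set of values of $R$.

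We call $u$ a {\it close packing} if it is a sum of $\cN$ clusters of unit mass such that any two points of one cluster are closer than $R$, and points of different clusters are at least $R$ apart.

\medskip\noindent{\bf Theorem 2.} {\it Given $\delta>0$, take $K=K_m$ with $m$ large enough, and initial states as in Theorem 1. There is $\eta>0$ such that, with probability tending to one in the limit (\ref{limit}), $u_t$ is within $\delta$ of a close packing during all but a fraction $e^{-n\eta}$ of its lifetime, and}
\begin{equation}
\Big|\frac{\beta_0}{\mu^2N_s}\ln\Te-\frac{\cN}{2}\Big|\le\delta .
\end{equation}

To prove this we first maximize the function $\Phi_\infty$ built with the sharp kernel. This is a version for measures of the Motzkin--Straus theorem \cite{MS}, and we use the greedy argument familiar from graph theory.

Let $S$ be the support of $u$, and let $q(\bx)$ be the mass in the open disk of radius $R$ around $\bx$. The function $q$ is lower semicontinuous. Choose $\bx_1$ minimizing $q$ on $S$ and remove its disk. Choose $\bx_2$ minimizing $q$ on the rest of $S$, and so on. The chosen points are at least $R$ apart, so there are at most $\cN$ steps. If $p_k$ is the mass removed at step $k$, then $p_k\le q(\bx_k)\le q$ on the part removed. Hence
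\begin{equation}
\langle u,q\rangle\ge\sum_kp_kq(\bx_k)\ge\sum_kp_k^2,\qquad
\Phi_\infty(u)\le\sum_k\Big(p_k-\frac{p_k^2}{2}\Big)\le\frac{\cN}{2}.
\label{greedy}
\end{equation}

Suppose that $\Phi_\infty(u)=\cN/2$. Then $|u|=\cN$, $p_k=q(\bx_k)=1$, and $q=1$ almost everywhere with respect to $u$. The choice of $\bx_1$ gives $q\ge1$ on $S$, and semicontinuity gives $q\le1$ on $S$. Any two points of $S$ at distance at least $R$ can therefore serve as $\bx_1$ and $\bx_2$. The equality $p_2=q(\bx_2)$ says that their disks share no mass, so no point of $S$ lies in both. Thus being closer than $R$ is an equivalence relation on $S$. Each class has unit mass, and $u$ is a close packing.

Now let $\Phi_m$ be built with $K_m$. Unit masses at $\cN$ points more than $R$ apart give $\liminf\Phi_m^*\ge\cN/2$. For each $s>0$ and large $m$ we have $K_m\ge(1-s){\bf 1}\{|\bx|<R-s\}$. So any sequence $u_m$ with $\Phi_m(u_m)\ge0$ has bounded mass, and along a subsequence converging to $u$ it satisfies $\limsup\Phi_m(u_m)\le\Phi_\infty(u)$.

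It follows that $\Phi_m^*\to\cN/2$, and that limits of near-maximizers are close packings. For large $m$ and small $\eta$, every $u$ with $\Phi_m(u)>\Phi_m^*-3\eta$ is then within $\delta$ of a close packing. Theorem 1 with $c=\Phi_m^*-3\eta$ completes the proof. $\Box$

\medskip
The shape of the pattern follows from a classical result \cite{Toth}. In a planar set with mutual distances at least $R$, every Voronoi cell has area at least $\sqrt3R^2/2$, with equality only for the regular hexagon of width $R$. By compactness, a cell of nearly this area is nearly this hexagon.

Take any one point from each cluster. In a square box of side $L\gg R$ we have $\cN\sim2L^2/(\sqrt3R^2)$, so all but a vanishing fraction of the cells are nearly regular hexagons. If the box is commensurate with a triangular lattice of spacing sufficiently close to $R$ from above, all of them are.

{\it The selected pattern is thus hexagonal, with spacing $R$ and with $\mu N_s$ bugs per cluster.} Its mean density is $2\pi/\sqrt3\approx3.63$ times the homogeneous value $\mu N_s/\pi R^2$. Its first Bragg peak is at
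\begin{equation}
k=\frac{4\pi}{\sqrt3R}\approx\frac{7.255}{R}.
\label{bragg}
\end{equation}

We can compare this with the linear growth rate $-Dk^2-2\mu J_1(kR)/(kR)$ found in \cite{HL}. Its maximum lies at $kR\approx4.779$ at onset and tends to $kR\approx5.136$ as $D\to0$. These values correspond to hexagonal spacings $1.52R$ and $1.41R$. The close packing has respectively $2.3$ and $2.0$ times as many clusters. Moreover $J_1$ is positive between its zeros $7.016$ and $10.173$. So {\it the wavenumber (\ref{bragg}) is linearly stable for all positive $\mu$ and $D$}, and the dispersion relation cannot predict it.

The proofs of Theorems 1 and 2 do not use the dimension of space. In any dimension the bugs select a densest packing of spheres in the box.

\section{Influence of fluid flow}
\label{sec:flow}

Both theorems allow a flow of bounded P\'eclet number, so such a flow changes neither the selected pattern nor the exponent of the lifetime. Stronger flows were seen numerically to reduce the population \cite{HL,Silvano}. We now show that no flow can raise it above the close-packing value.

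Here we use the original units and the sharp kernel, and take no limit. We assume only that $\mu+1/N_s\le\beta_0$. Let $q_j$ be the number of bugs closer than $R$ to bug $j$, itself included, and let $q_*=\mu N_s+1$. Then
\begin{equation}
\lambda(j)-\beta_0=\max\Big(\frac{q_*-q_j}{N_s},-\beta_0\Big)\le\frac{q_*}{N_s}\Big(\frac{q_*}{q_j}-1\Big).
\end{equation}
The Caro--Wei inequality \cite{Alon} states that a graph has an independent set of size at least $\sum_j(1+\deg j)^{-1}$. Here it gives $\sum_j1/q_j\le\cN$. The mean number of bugs $\bar N$ therefore obeys $d\bar N/dt\le(q_*/N_s)(q_*\cN-\bar N)$, and
\begin{equation}
\bar N(t)\le(\mu N_s+1)\,\cN+\bar N(0)\,e^{-\mu t}.
\end{equation}
This holds however the bugs move. To leading order, the bound is the population found in Theorem 2.

\section{Summary}
\label{sec:summary}

We have obtained the quasistationary pattern of the ND model from its microscopic rules. It is a densest packing of clusters of $\mu N_s$ bugs. Each cluster adds $\mu^2N_s/2\beta_0$ to the logarithm of the extinction time.

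The result is asymptotic, and the selection may take a time exponential in $n$. It does not conflict with the simulations of \cite{HL}, which ran for up to $10^4$ steps at values of $\mu/\beta_0$ that are not small. We have not treated that regime, nor an exactly sharp kernel in continuous space. The box is also fixed before the noise is made weak, so we make no claim about long-range order in an infinite system \cite{Ramos}. These are natural questions for further work.

\section*{APPENDIX: LARGE DEVIATION APPROACH}
\setcounter{subsection}{0}

Here we prove Theorem 1. The use of a path cost, of classes of equivalent states, and of successive visits to these classes comes from Freidlin and Wentzell \cite{FW}. Their theorems do not cover our process, so we derive the estimates we need.

Constants $C$ do not depend on $\gamma$, $\epsilon$ or $n$, and estimates are meant to hold far enough along the sequence (\ref{limit}). We use the continuous functions
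\begin{equation}
G(u)=\langle u,f_u^2\rangle,\qquad G_1(u)=\langle u,|\nabla f_u|^2\rangle .
\end{equation}

\subsection{Birth and death}

A {\it path} is a finite sum $\bar u_t=\sum_kc_k(t)^2\nu_k$, $0\le t\le T$. The $\nu_k$ are probability measures, and the $c_k\ge0$ are Lipschitz and piecewise monotone. Its cost is
\begin{equation}
I=\int_0^Tdt\sum_k\Big\langle\nu_k,\big(\dot c_k-\tfrac12c_kf_{\bar u_t}\big)^2\Big\rangle .
\label{cost}
\end{equation}
Let $V(u,v)$ be the infimum of $I$ over paths from $u$ to $v$.

Two splittings $u=\sum_kp_ku=\sum_lp_l'u$ have the common refinement $p_kp_l'u$, and refining does not change (\ref{cost}). Paths can therefore be concatenated, and $V$ obeys the triangle inequality. Since $d\Phi(\bar u_t)/dt=2\sum_kc_k\dot c_k\langle\nu_k,f_{\bar u_t}\rangle$, reversing time gives
\begin{equation}
V(v,u)=V(u,v)+\Phi(v)-\Phi(u).
\label{rev}
\end{equation}
In particular $V(u,v)\ge\Phi(u)-\Phi(v)$.

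The path $u\cos^2(\pi t/2T)+v\sin^2(\pi t/2T)$ runs along the segment $[u,v]$. For bounded masses it costs at most $C/T+T\max_{[u,v]}G$, so
\begin{equation}
V(u,v)\le C\big(\max\nolimits_{[u,v]}G\big)^{1/2}.
\label{seg}
\end{equation}
Also, $V$ tends to zero between nearby points of a fixed segment. Indeed, changing the weight of $v$ from $\theta$ to $\theta'$, with the $c_k$ linear in time, costs at most $C(|\theta-\theta'|/T+T)$.

\medskip\noindent{\bf Lemma 1.} {\it The set $\cC=\{G=G_1=0\}$ is a finite union of disjoint compact classes $\cC_0=\{0\},\cC_1,\dots,\cC_J$. Within $\cC_j$, $V$ vanishes and $\Phi$ has a constant value $\Phi_j$. Moreover $\Phi_j>0$ for $j\ge1$, and $\max_j\Phi_j=\Phi^*$.}

\medskip\noindent{\it Proof.} On $\cC$ we have $\langle u,f_u\rangle=0$, so $\Phi=|u|/2$ and $\cC$ is compact. Call $u,v\in\cC$ equivalent if $V(u,v)=V(v,u)=0$. The classes are closed by (\ref{seg}), and $\Phi$ is constant on them by (\ref{rev}). A maximizer of $\Phi$ has $f_u\le0$, with equality on its support, so it lies in $\cC$. It remains to show that there are finitely many classes.

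The function $f_u$ depends on a finite number $r$ of real Fourier moments of $u$, including its mass. By Carath\'eodory's theorem, some measure with at most $r$ atoms in the support of $u$ has the same moments. If $u\in\cC$, the segment between the two measures lies in $\cC$, and they are equivalent. So we need only consider measures $\sum_{i\le r}p_i\delta_{\bx_i}$ with
\begin{equation}
p_i\ge0,\qquad p_if(\bx_i)=0,\qquad p_i\nabla f(\bx_i)=0 .
\end{equation}
Writing the box as a product of circles, these conditions define a semialgebraic set. Such a set has finitely many connected components, and two points of a component are joined in it by a continuous semialgebraic arc \cite{BCR}. The coordinates of the arc are piecewise monotone, so its length is finite.

Cut the arc into $M$ equal pieces. Let $u,u'$ be consecutive measures, with functions $f,f'$. On $[u,u']$ we have $G\le\langle u,f'^2\rangle+\langle u',f^2\rangle$. If $p_i'>0$, then $f'$ and $\nabla f'$ vanish at $\bx_i'$, so $f'(\bx_i)=O(M^{-2})$. If $p_i'=0<p_i$, then both $p_i$ and $f'(\bx_i)=(f'-f)(\bx_i)$ are $O(M^{-1})$. The same holds with $u$ and $u'$ exchanged, so $G=O(M^{-3})$. By (\ref{seg}) the whole arc costs $O(M^{-1/2})$ in either direction, and its ends are equivalent. $\Box$

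\medskip\noindent{\bf Lemma 2.} {\it For every state $z$ there is $j\ge1$ with $V(z,\cC_j)=0$.}

\medskip\noindent{\it Proof.} Fix $\Lambda>0$ and take a maximizing sequence $v_i$ for $\Psi(v)=\Phi(v)-\Lambda V(z,v)$. We may assume that $\Psi(v_i)\ge\Psi(z)=\Phi(z)$ and that $v_i\to v$.

Suppose that $G(v)>0$. Split $v_i$ along cells of diameter at most $h$. For $0\le t\le h$, multiply the part in cell $k$ by $(1+tf_k/2)^2$, where $f_k$ is a value of $f_{v_i}$ in that cell. Uniformly in $i$, this costs $O(h^3)$ and raises $\Phi$ by $hG(v_i)+O(h^2)$. For small $h$ it raises $\Psi$ by a fixed amount, which is impossible. So $G(v)=0$. Then $V(v_i,v)\to0$ by (\ref{seg}), and $v$ maximizes $\Psi$.

Suppose next that $f_v(\bx)=p>0$ at some point. The path $v+h^2(e^{pt/2}-1)^2\delta_\bx$, $0\le t\le T$, costs $Th^2p^2/4+O(h^4)$. It raises $\Phi$ by $ph^2(e^{pT/2}-1)^2+O(h^4)$. Taking $T$ large and then $h$ small would again raise $\Psi$.

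Hence $f_v\le0$, with equality on the support of $v$, and so $v\in\cC\setminus\{0\}$. Also $V(z,v)\le(\Phi^*-\Phi(z))/\Lambda$. Since there are finitely many classes, we conclude by letting $\Lambda\to\infty$. $\Box$

\medskip
The next lemma connects the cost with the particles.

\medskip\noindent{\bf Lemma 3.} {\it Let $\bar u$ be a path of cost $I$, and let $u_0\to\bar u_0\ne0$. For every $\delta>0$,}
\begin{equation}
\liminf n^{-1}\ln\PP\Big(\sup_{t\le T}\|u_t-\bar u_t\|<\delta\Big)\ge-I .
\end{equation}

\noindent{\it Proof.} We construct a law $\QQ$ under which this event $E$ has probability tending to one, and whose entropy ${\cal H}$ relative to $\PP$ is at most $n(I+o(1))$. The standard inequality $\QQ(E)\ln[1/\PP(E)]\le{\cal H}+\ln2$ then gives the claim.

Put $\omega=n\gamma\epsilon$, $s=\omega^{1/3}/n$ and $t_0=\omega^{-1/3}$. Then $s\to0$, $t_0\to0$ and $ns\to\infty$. Delay the path by $t_0$, keeping it constant until then, and let $a_k=(c_k+\sqrt s)^2$.

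We give each bug a color $k$, inherited by its offspring, and write $u^k$ for the corresponding part of $u$. For each $k$ with $c_k(0)=0$ we color $\lceil\Omega s\rceil$ bugs, called seeds. We assign them target points whose empirical distribution tends to $\nu_k$. The other bugs are colored so that $u_0^k\to c_k(0)^2\nu_k$, which can be done cell by cell on a fine partition.

The law $\QQ$ differs from $\PP$ in two ways. First, until time $t_0$ each seed and its descendants have an extra constant velocity, of size at most $C/t_0$, that leads to the target. Second, the rates (\ref{bd}) of a bug of color $k$ become $be^p$ and $de^{-p}$, with $p$ chosen so that
\begin{equation}
be^p-de^{-p}=r_k\equiv\dot a_k/a_k .
\end{equation}
Both changes are switched off if some $|u^k|$ exceeds $2a_k$.

The sum of the new rates is $(r_k^2+4bd)^{1/2}\le|r_k|+C/\gamma$. For smooth $\psi$, the quantity $\langle u_t^k,\psi\rangle/a_k$ has drift $O(\epsilon)$; before $t_0$ we evaluate $\psi$ at the position shifted by the remaining extra displacement. Its martingale part has variance at most
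\begin{equation}
\frac C\Omega\int\frac{|r_k|+\gamma^{-1}}{a_k}\,dt\le\frac{C}{ns}\to0,
\end{equation}
because $a_k\ge s$ is piecewise monotone. By Doob's inequality, $u_t^k/a_k\to\nu_k$ in probability, uniformly for $t\ge t_0$. Before $t_0$ the same holds for the colors without seeds, while the seeded colors keep a mass $s(1+o(1))$. Thus $\QQ(E)\to1$.

By Girsanov's formula, the extra velocities contribute at most $C\Omega s/(\epsilon t_0)=Cn\omega^{-1/3}$ to ${\cal H}$. The change of rates contributes, per bug and unit time,
\begin{equation}
pr_k-\big[b(e^p-1)+d(e^{-p}-1)\big]\le\frac{(r_k-b+d)^2}{4\sqrt{bd}},
\end{equation}
because the second derivative of the bracket in $p$ is at least $2\sqrt{bd}$. We have $\sqrt{bd}=\gamma^{-1}(1+o(1))$ and $b-d=f+o(1)$. The sum over bugs is therefore at most
\begin{equation}
n(1+o(1))\sum_k\Big\langle\frac{u_t^k}{a_k},\Big[\dot c_k-\tfrac12(c_k+\sqrt s)(f_{u_t}+o(1))\Big]^2\Big\rangle .
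\end{equation}
The sum over $k$ is bounded, and its time integral tends to $I$ in probability. $\Box$

\subsection{Diffusion and advection}

We now show that motion cannot help the system to descend in $\Phi$. Choose $B\ge3$ with $\Phi(u_0)\ge1-B$ for all the initial states of Theorem 1. Let $\zeta$ be the first time at which $u_t=0$ or $\Phi(u_t)\le-B$. The mass is bounded until $\zeta$. Let $U_j$ be the closed neighborhood of $\cC_j$ of radius $\rho$, with $\rho$ so small that these sets are disjoint, and let $U=\bigcup_{j\ge0}U_j$.

\medskip\noindent{\bf Lemma 4.} {\it Let $\tau$ be the first time $t\ge1$ with $u_t\in U$, or $\zeta$ if this is earlier. For any fixed $\rho,\eta,A>0$, uniformly over initial states with $\Phi(u_0)>-B$ and over $c\ge-B$,}
\begin{equation}
\PP(\tau>1/\epsilon)\le e^{-An},\qquad
\PP\Big(\inf_{t\le\tau}\Phi(u_t)\le c\Big)\le e^{-n(\Phi(u_0)-c-\eta)} .
\label{descent}
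\end{equation}

\noindent{\it Proof.} A birth or death at $\bx$ changes $\Phi$ by $\pm f_u(\bx)/\Omega-K(0)/2\Omega^2$. The first and second derivatives of $\Phi$ in the position of one bug are $O(1/\Omega)$. For $0<\theta<1$, the generator ${\cal L}$ of the process thus satisfies
\begin{equation}
e^{n\theta\Phi}{\cal L}\,e^{-n\theta\Phi}
=\Omega\big\langle u,(\gamma^{-1}+f_u)(e^{-\theta\gamma f_u}-1)+\gamma^{-1}(e^{\theta\gamma f_u}-1)\big\rangle+O(1+n\epsilon).
\end{equation}
The first term equals $-n[\theta(1-\theta)+O(\gamma)]G$. Since $n\epsilon\to\infty$,
\begin{equation}
\exp\Big\{n\Big[-\theta\Phi(u_t)+\tfrac12\theta(1-\theta)\int_0^tG(u_s)\,ds-C\epsilon t\Big]\Big\}
\label{super}
\end{equation}
is a supermartingale until $\zeta$.

Put $T_\epsilon=\delta/\epsilon$. With $\theta$ near $1$ and $\delta$ small, (\ref{super}) gives the second bound in (\ref{descent}), with $\eta/2$ in place of $\eta$, for times up to $T_\epsilon$. So it suffices to prove that $\PP(\tau>T_\epsilon)\le e^{-An}$ for all fixed $\delta\in(0,1)$ and $A$. By (\ref{super}) with $\theta=1/2$, the part of this event on which $\int_0^{T_\epsilon}G>A_1$ has probability at most $e^{-2An}$, if $A_1$ is large. There remains
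\begin{equation}
E=\Big\{\tau>T_\epsilon,\ \int_0^{T_\epsilon}G(u_t)\,dt\le A_1\Big\}.
\end{equation}

We first show that on $E$ much of the mass lies in a thin strip. Let $T_0\ge1$ be a constant, chosen below. By Markov's inequality, on $E$ at least two thirds of the times in $[T_0,T_\epsilon]$ satisfy
\begin{equation}
G(u_t)\le4A_1\epsilon/\delta,\qquad\int_{t-T_0}^tG(u_s)\,ds\le\sqrt\epsilon .
\label{quiet}
\end{equation}
At such a time $u_t\notin U$, so $G_1(u_t)$ is bounded away from zero by compactness. There are thus constants $\kappa,\xi>0$ such that a mass $4\kappa$ lies where $|\nabla f_{u_t}|\ge3\xi$. By (\ref{quiet}) there is a constant $a$ such that a mass $3\kappa$ also has $|f_{u_t}|\le a\sqrt\epsilon$. None of $\kappa,\xi,a$ depends on $T_0$.

The possible functions $f_u$ form a bounded set in a finite-dimensional space. Choose in it a $C^1$ net of mesh $\sqrt\epsilon$, with at most $\epsilon^{-C}\le n^C$ elements. For each element $\tilde f$ put
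\begin{equation}
S=\{|\tilde f|\le(a+1)\sqrt\epsilon,\ |\nabla\tilde f|\ge2\xi\},\qquad
\psi(\bx)=\max\big(0,1-{\rm dist}(\bx,S)/\sqrt\epsilon\big).
\end{equation}
At each time satisfying (\ref{quiet}), one of these functions has $\langle u_t,\psi\rangle\ge3\kappa$.

Diffusion empties such a strip. Let $P_t=e^{t\epsilon\nabla^2}$, and displace $\bx$ by $\sqrt{2\epsilon T_0}\,Z$, with $Z$ standard Gaussian. Then $\nabla\tilde f$ changes by $o(1)$, and $\tilde f/\sqrt\epsilon$ changes by $\sqrt{2T_0}\,\nabla\tilde f(\bx)\cdot Z+o(1)$. To land in the support of $\psi$, a Gaussian of variance at least $2T_0\xi^2$ must fall in an interval of bounded length. So $P_{T_0}\psi\le C/\sqrt{T_0}+o(1)$ uniformly, with $C$ independent of $T_0$. We fix $T_0$ so that $\langle u,P_{T_0}\psi\rangle\le\kappa$ for all states before $\zeta$.

It\^o's formula gives
\begin{equation}
\langle u_t,\psi\rangle=\langle u_{t-T_0},P_{T_0}\psi\rangle
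+\int_{t-T_0}^t\Big\langle u_s,\Big(f_{u_s}+\frac{K(0)}{\Omega}+\epsilon\bw\cdot\nabla\Big)P_{t-s}\psi\Big\rangle ds+{\cal M},
\label{mild}
\end{equation}
where ${\cal M}$ is the increment of a martingale over $[t-T_0,t]$, which we stop at $\zeta$. We have $|\nabla P_s\psi|\le\epsilon^{-1/2}$. Under (\ref{quiet}) the integral is therefore $o(1)$, by the Cauchy--Schwarz inequality. Call $t$ {\it exceptional} if ${\cal M}\ge\kappa$ for some $\psi$. On $E$, every time satisfying (\ref{quiet}) is exceptional.

The martingale has jumps at most $1/\Omega\le1/n$ and predictable quadratic variation at most $C/n$. Bernstein's inequality \cite{Geer} bounds the probability that ${\cal M}\ge\kappa$ by $\exp[-n\kappa^2/2(C+\kappa)]$. Summing over the net, a given $t$ is exceptional with probability at most $e^{-c_1n}$, for some $c_1>0$, conditionally on the past at time $t-T_0$.

Let $M=\lfloor T_\epsilon/T_0\rfloor-1$. For $0\le s<T_0$, let $Y_s$ count the exceptional times among $s+T_0,\dots,s+MT_0$. Successive conditioning gives $\mathbb{E}\,e^{c_1nY_s}\le2^M$. By Jensen's inequality the same bound holds for the average of $Y_s$ over $s$. On $E$ this average is at least $M/2$. Hence $\PP(E)\le(2e^{-c_1n/2})^M$, which suffices because $M\to\infty$. $\Box$

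\subsection{Balance of transitions}

Set $\tau_0=0$. Let $\tau_{i+1}$ be the first time $t\ge\tau_i+1$ with $u_t\in U$, or $\zeta$ if this is earlier. The intervals $[\tau_i,\tau_{i+1}]$ are called {\it excursions}. Fix $H>0$. A {\it visit} to $j$ is an index $i\ge1$ with $u_{\tau_i}\in U_j$ and $\tau_i<\min(\zeta,e^{nH})$. Let $\Gamma_j$ be the expected number of visits to $j$.

The population is dominated by a linear birth--death process with rates $\gamma^{-1}+1$ and $\gamma^{-1}$. In that process one family survives a unit time with probability $[1+\gamma^{-1}(1-e^{-1})]^{-1}\le2\gamma$. A visit to $0$ is therefore the last visit with probability at least $(1-2\gamma)^{\Omega\rho}$, and
\begin{equation}
\Gamma_0\le e^{3n\rho}.
\label{zero}
\end{equation}

It is enough to prove the theorem along a subsequence of any given subsequence. By a diagonal argument we may assume that the limits
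\begin{equation}
g_j=\lim_{\rho\to0}\ \lim\ n^{-1}\ln\Gamma_j-\Phi_j\ \in[-\infty,H-\Phi_j],\qquad j\ge1,
\end{equation}
exist along a sequence of radii. Let $g=\max_jg_j$.

\medskip\noindent{\bf Lemma 5.} {\it If $g\ge0$, then $g_j=0$ for all $j\ge1$.}

\medskip\noindent{\it Proof.} We begin with a lower bound on transitions. Let $j\ge1$, and let $v\ne0$ be an interior point of $U_k$ with $V(\cC_j,v)\le\Phi_j$. Fix a small $\eta>0$ and take $\rho$ small. By (\ref{seg}), from every point of $U_j$ there is a path that reaches $v$ and rests there for a unit time, at a cost below $V(\cC_j,v)+\eta/2$. By (\ref{rev}) it stays in $\{\Phi>-2\}$. Lemma 3 and the compactness of $U_j$ now show that a visit to $j$ is followed, within a bounded time, by some $\tau_i$ with $u_{\tau_i}\in U_k$, with conditional probability at least
\begin{equation}
e^{-n(V(\cC_j,v)+\eta)} .
\label{transfer}
\end{equation}

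Let ${\cal A}=\{j\ge1:g_j=g\}$ and ${\cal B}=\{j\ge1:g_j<g\}$. Suppose that ${\cal B}$ is not empty. Let $\ell$ be the supremum of $\min\Phi$ over polygonal lines of measures that join a class in ${\cal A}$ to a class in ${\cal B}$. We have $\ell>0$. Indeed, $\Phi(su)=(s-s^2/2)|u|$ for $u\in\cC$, and $\Phi>0$ at all nonzero measures of small mass.

Take such a line on which $\Phi>\ell-\eta>0$. The functions $\min_{j\in{\cal A}}V(z,\cC_j)$ and $\min_{k\in{\cal B}}V(z,\cC_k)$ are continuous along it. Each vanishes at one end, and by Lemma 2 at least one vanishes at every point. Since the line is connected, both vanish at some $z$. By (\ref{rev}) there are $j\in{\cal A}$ and $k\in{\cal B}$ with
\begin{equation}
V(\cC_j,\cC_k)\le V(\cC_j,z)=\Phi_j-\Phi(z)\le\Phi_j-\ell+\eta .
\label{pass}
\end{equation}

Let $U_{\cal A}=\bigcup_{j\in{\cal A}}U_j$. Let $Y_{\rm out}$ count the visits to ${\cal A}$ whose excursion ends outside $U_{\cal A}$, and $Y_{\rm in}$ the other visits whose excursion ends in $U_{\cal A}$. Exits and entries alternate, so
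\begin{equation}
Y_{\rm out}\le Y_{\rm in}+1 .
\label{balance}
\end{equation}
Visits are at least a unit time apart. So each exit accounts for a bounded number of the transitions in (\ref{transfer}), and only a bounded number are cut off at time $e^{nH}$. With (\ref{pass}) this gives
\begin{equation}
\Gamma_j\,e^{-n(\Phi_j-\ell+2\eta)}\le C(\mathbb{E}Y_{\rm out}+1).
\label{out}
\end{equation}

Conversely, an excursion from $U_k$, $k\in{\cal B}$, to $U_{\cal A}$ has jumps of size $1/\Omega$. It can be approximated by a polygonal line and joined to the two classes by segments of length at most $\rho$. For small $\rho$ it must therefore reach $\Phi\le\ell+\eta$. Lemma 4 gives
\begin{equation}
\mathbb{E}Y_{\rm in}\le\Gamma_0+\sum_{k\in{\cal B}}\Gamma_k\,e^{-n(\Phi_k-\ell-3\eta)} .
\label{in}
\end{equation}
We combine (\ref{zero}) and (\ref{balance})--(\ref{in}), take exponents, and let $\rho$ and then $\eta$ tend to zero. The result is $g+\ell\le\max(0,\max_{k\in{\cal B}}g_k+\ell)$. This is impossible, since $g\ge0$, $\ell>0$ and $g_k<g$ on ${\cal B}$. Hence all the $g_j$ equal $g$.

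Finally take $v$ of mass $\rho/2$. By Lemma 2 and (\ref{rev}), $V(\cC_j,v)\le\Phi_j$ for some $j\ge1$. Then (\ref{transfer}) gives $\Gamma_je^{-n(\Phi_j+\eta)}\le C(\Gamma_0+1)$, and (\ref{zero}) gives $g\le0$. $\Box$

\medskip\noindent{\it Upper bounds in Theorem 1.} Take $H=\Phi^*+1$ and $\eta$ small. Lemma 5 implies $g\le0$. For small $\rho$ we thus have $\Gamma_j\le e^{n(\Phi_j+\eta)}$ for all $j\ge0$. By Lemma 4, the expected number of visits whose excursion reaches $\Phi\le c$ is at most $e^{n(c+4\eta)}$.

With probability tending to one, every excursion that starts before $e^{nH}$ lasts at most $1/\epsilon\le n$. For $c\ge0$, Markov's inequality then bounds the time spent in $\{\Phi\le c\}$ before $\min(\zeta,e^{nH})$ by $e^{n(c+5\eta)}$. The choice $c=\Phi^*$ gives $\zeta\le e^{n(\Phi^*+5\eta)}<e^{nH}$.

The count for $c=-B$, together with Lemma 4 for the initial excursion, shows that the level $-B$ is reached with vanishing probability. So $\zeta=\Te$ with probability tending to one. As $\eta$ is arbitrary, this proves (\ref{occ}) and the upper bound in (\ref{life}).

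\medskip\noindent{\it Lower bound in Theorem 1.} Take any $H\in(0,\Phi^*)$. A class with $\Phi_j=\Phi^*$ has $g_j\le H-\Phi^*<0$, so Lemma 5 forces $g<0$.

We may assume that $m_0\le1/\max K$. Before extinction there is a first time $\sigma$ with $|u_\sigma|\le m_0$, and then $\Phi(u_\sigma)\ge m_0/3$. Take $\rho<m_0/6$. By Lemma 4, with probability tending to one $\Phi$ stays above $\rho$ from $\sigma$ until the next $\tau_i$. Since $\Phi\le\rho$ on $U_0$, extinction before $e^{nH}$ then requires a visit to some $j\ge1$ whose excursion reaches $\Phi\le\rho$. For small $\rho$, the expected number of such visits is at most
\begin{equation}
\sum_{j\ge1}\Gamma_j\,e^{-n(\Phi_j-\eta)} .
\end{equation}
Because $g<0$, this tends to zero when $\eta$ and $\rho$ are small. Theorem 1 is proved. $\Box$

\subsection{Lattice version}

Let the bugs live on a fixed finite periodic grid, with no flow, and hop to each adjacent site at the scaled rate $\epsilon$. Bugs at the same site count as neighbors. Theorem 1 then holds for the sharp kernel $K_\infty$ itself, with $\cC=\{G=0\}$. The proof changes in three places.

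In Lemma 1, the measures carried by a given set of sites, with $f_u=0$ on that set, form a convex set. By (\ref{seg}) they lie in one class, so there are finitely many classes.

In Lemma 3, seeds and their descendants hop toward the target at rate $t_0^{-2}$ until they arrive. All but a vanishing fraction arrive by time $t_0$. The entropy is at most $C\Omega s\ln[1/(\epsilon t_0^2)]=o(n)$.

In Lemma 4, hopping again contributes $O(n\epsilon)$ to the generator. The event $E$ is now empty, because $G$ is bounded away from zero outside $U$.

Equation (\ref{greedy}) and its equality case are unchanged. The selected states are therefore the close packings of the grid.

\end{document}
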